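\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{The Stationary Regimes of Interference Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place a queue with Poisson arrivals of rate $\lambda$ at each site of $\Zd$, and serve queue $i$ at rate $x_i/\sum_j a_{i-j}x_j$, where $x$ is the vector of queue lengths and $a$ is symmetric and finitely supported. Sankararaman, Baccelli and Foss showed that this network has a minimal stationary regime if $\lambda\sum_j a_j<1$, and computed its mean. We determine all stationary regimes, for every $\lambda$ and $d$, with no assumption on moments or spatial invariance. If $\lambda\sum_j a_j\ge1$ there is none, which proves their conjecture and also settles the critical case. If $\lambda\sum_j a_j<1$, the extremal stationary regimes are in bijection with the non-negative solutions of $h=\lambda\,a*h$. There are thus uncountably many of them, and only the minimal one is translation invariant. The mean formula extends to each of these regimes, and each attracts an explicit class of initial conditions. Finally, correlations in the minimal regime decay exponentially throughout the stability region.
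\end{abstract}

\section{Introduction}

We study the interference queueing network introduced by Sankararaman, Baccelli and Foss \cite{SBF}. Its state is a vector $x\in\cX:=\mathbb{N}^{\Zd}$ of queue lengths, where $\mathbb{N}=\{0,1,\dots\}$. The queues have independent Poisson arrivals of rate $\lambda>0$, and queue $i$ loses a customer at rate
\[
R_i(x):=\frac{x_i}{I_i(x)},\qquad I_i(x):=\sum_{j\in\Zd}a_{i-j}x_j,\qquad \frac00:=0 .
\]
Our assumptions on the \emph{interference sequence} $\{a_j\}_{j\in\Zd}$ are those of \cite[Section 3.1]{SBF}. It is non-negative and symmetric, $a_0=1$, and its support is finite and generates $\Zd$. We write $|i|$ for the $l_\infty$ norm, and set
\[
B_n:=\{i:|i|\le n\},\qquad L:=\max\{|j|:a_j>0\},\qquad A:=\sum_j a_j,\qquad \rho:=\lambda A .
\]

The model describes wireless links that slow each other down, and the basic problem is to find its steady states. If the network starts empty at time $-T$, its state at time $0$ increases with $T$. The system is called \emph{stable} if the limit is a.s.\ finite, and \emph{unstable} if it is a.s.\ infinite. In the stable case the law of the limit is the \emph{minimal} stationary distribution $\pi_0$. The main theorem of \cite{SBF} states that $\rho<1$ implies stability, with mean queue length $\lambda/(1-\rho)$ under $\pi_0$. Our first result adds the converse and uniqueness.

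\begin{theorem}\label{thm:main}
For every $d\ge1$ and every interference sequence, the following hold.
\begin{enumerate}
\item If $\rho\ge1$, the system is unstable and has no stationary distribution.
\item If $\rho<1$, then $\pi_0$ is the only translation invariant stationary distribution. More generally, it is the only stationary distribution whose one-site marginals form a tight family.
\end{enumerate}
\end{theorem}

Part 1 is proved in Section \ref{sec:instability}. For $\rho>1$ it is Conjecture 1.17 of \cite{SBF}. Part 2 is proved in Section \ref{sec:classification}. It answers Question 1.16 of \cite{SBF}, on regimes with infinite first or second moment, in the negative.

One would like to drop the tightness condition in Part 2. This turns out to be impossible, and our main results describe exactly what else occurs. For $g:\Zd\to\mathbb{R}$, let
\[
(Qg)_i:=\lambda\sum_j a_{i-j}g_j,\qquad \cH:=\{h:\Zd\to[0,\infty)\ :\ Qh=h\}.
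\]
We call the elements of $\cH$ \emph{harmonic}. The non-zero ones are the profiles at which every service rate equals $\lambda$. By the Choquet--Deny theorem \cite{CD,Deny}, $\cH$ consists exactly of the functions
\begin{equation}\label{eq:deny}
h_i=\int_\Theta e^{\theta\cdot i}\,\mathsf{m}(d\theta),\qquad \Theta:=\Big\{\theta\in\mathbb{R}^d:\lambda\sum_j a_j\cosh(\theta\cdot j)=1\Big\},
\end{equation}
where $\mathsf{m}$ is a finite Borel measure on $\Theta$. If $\rho<1$, then $0\notin\Theta$ and every ray from the origin meets $\Theta$ once. For example, if $d=1$ and $a_j=\mathbf{1}_{|j|\le1}$, the harmonic functions are $c_+e^{\theta i}+c_-e^{-\theta i}$ with $c_\pm\ge0$ and $1+2\cosh\theta=1/\lambda$.

\begin{definition}
For $\gamma\in(0,1)$, a \emph{$\gamma$-barrier} is a function $f:\Zd\to[0,\infty)$ with $Qf\le\gamma f$. A function $g$ is \emph{negligible} if $|g|\le f$ for some $\gamma\in(0,1)$ and some $\gamma$-barrier $f$. For $h\in\cH$, let $\cX_h:=\{x\in\cX: x-h\text{ is negligible}\}$.
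\end{definition}

Throughout, $c$ and $C$ are positive constants that depend only on $d$, $\lambda$ and $\{a_j\}$, and $\nu[F]$ is the integral of $F$ against $\nu$.

\begin{theorem}\label{thm:construction}
Let $\rho<1$. For every $h\in\cH$ there is a stationary distribution $\pi_h$ with the following properties.
\begin{enumerate}
\item $\pi_h(\cX_h)=1$. If the network starts from $x\in\cX_h$ at time $-T$, then its state at time $0$ converges a.s., coordinate-wise, as $T\to\infty$. The limit does not depend on $x$ and has law $\pi_h$.
\item For all $i$, we have $\pi_h\big[\exp\big(c|x_i-h_i|/\sqrt{1+h_i}\big)\big]\le C$.
\item For all $i$, we have $|\pi_h[x_i]-h_i|\le C$. Moreover,
\[
\lim_{n\to\infty}\frac1{|B_n|}\sum_{i\in B_n}\big(\pi_h[x_i]-h_i\big)=\frac{\lambda}{1-\rho}.
\]
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:cftp}. The case $h=0$ gives the minimal regime and contains the main theorem of \cite{SBF}. The next theorem, proved in Section \ref{sec:classification}, shows that the list is complete.

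\begin{theorem}\label{thm:classification}
Let $\rho<1$. A probability measure $\nu$ on $\cX$ is stationary if and only if $\nu=\int_{\cH}\pi_h\,\mathsf{M}(dh)$ for a Borel probability measure $\mathsf{M}$ on $\cH$, and $\mathsf{M}$ is then unique. In particular, $h\mapsto\pi_h$ is a bijection from $\cH$ onto the extremal stationary distributions.
\end{theorem}

These two theorems answer both parts of Question 1.15 of \cite{SBF}, on the existence and attainability of non-minimal regimes. They also give the critical growth rate for convergence to $\pi_0$, which was known for bounded initial conditions. Let $\beta_*>0$ be the solution of $\max_{k\le d}\lambda\sum_j a_j\cosh(\beta_* j_k)=1$.

\begin{corollary}\label{cor:growth}
Let $\rho<1$. If $0\le\beta<\beta_*$, the network converges in law to $\pi_0$ from every initial condition with $x_i=O(e^{\beta|i|})$. This statement is false for $\beta=\beta_*$.
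\end{corollary}

Our last result, proved in Section \ref{sec:correlations}, addresses Question 1.14 of \cite{SBF}.

\begin{theorem}\label{thm:correlations}
Let $\rho<1$ and let $S,S'\subset\Zd$ be finite. Under $\pi_0$, the total variation distance between the joint law of $(x_S,x_{S'})$ and the product of its two marginals is at most $C(|S|+|S'|)e^{-c\,\mathrm{dist}(S,S')}$. Furthermore, $|\mathrm{Cov}_{\pi_0}(x_0,x_k)|\le Ce^{-c|k|}$ for all $k\in\Zd$.
\end{theorem}

\subsection{Open Questions}

Part 1 of Theorem \ref{thm:main} extends to summable interference sequences with infinite support (Remark \ref{rem:infinite}). Our other proofs use the finiteness of the support.

\begin{question}
Does Theorem \ref{thm:classification} hold for all summable interference sequences? In particular, is the stationary distribution unique when $\rho<1$ and $\Theta$ is empty?
\end{question}

\begin{question}
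What is the full domain of attraction of $\pi_h$? What is the best exponent in Theorem \ref{thm:correlations}?
\end{question}

\subsection{Main Ideas in the Analysis}

The main difficulty is that nothing is known in advance about an arbitrary stationary distribution. Queue lengths might have infinite mean, or grow arbitrarily fast in space. We therefore work with the drift $b_i:=\lambda-R_i$, which is always bounded. In the fluid model $\dot x_i=b_i$, it satisfies
\[
I_i\,\dot b_i=-b_i+R_i\sum_j a_{i-j}b_j .
\]
Where $b_i>0$ we have $R_i<\lambda$, so the coefficients in the last term add up to less than $\rho$. This suggests a maximum principle for $b^+$. We prove a stochastic version of it, which bounds $\nu[(b_i^+)^pI_i]$ uniformly over all sites and all stationary $\nu$. It follows that a stationary configuration $x$ is so nearly harmonic that $Q^nx$ converges to some $h\in\cH$, and that $x\in\cX_h$.

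To analyze the dynamics on $\cX_h$, we use a Lyapunov function that keeps $x_i$ within order $\sqrt{1+h_i}$ of $h_i$. Monotonicity then traps the process between two ordered stationary regimes whose means differ by a bounded amount. Rate conservation shows that such a difference must either vanish or grow exponentially in space, so the two regimes coincide. The same estimate gives the decay of correlations.

\subsection{Organization of the Paper}

Section \ref{sec:related} reviews earlier work and Section \ref{sec:setup} fixes the framework. Sections \ref{sec:rcl} and \ref{sec:lyapunov} contain the rate conservation and Lyapunov estimates. We construct the regimes $\pi_h$ in Section \ref{sec:cftp}, and show in Section \ref{sec:classification} that there are no other extremal ones. Sections \ref{sec:correlations} and \ref{sec:instability} treat correlations and instability.

\section{Related Work}\label{sec:related}

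The model of \cite{SBF} is a lattice version of the spatial birth-death network of \cite{SB}. Besides stability and the mean formula, \cite{SBF} proves uniqueness among translation invariant regimes with finite second moment, and convergence from bounded initial conditions. Both results assume $\pi_0[x_0^2]<\infty$. Shneer and Stolyar \cite{SS} verified this assumption for all $\rho<1$. Banerjee and Sankararaman \cite{BS} then showed that $\pi_0$ has exponential tails and is strongly mixing in space, without a rate. Their tail bound is the case $h=0$ of Part 2 of Theorem \ref{thm:construction}. We know of no earlier construction of a non-minimal regime, and of no uniqueness result free of moment assumptions.

Instability was proved in \cite{SBF} for $\rho>1$, $d=1$ and monotone interference sequences. Popineau and Shneer \cite{PS} gave an instability criterion for finite networks, and applied it to service rates of this type on circles and segments. Our proof for $\rho\ge1$ is short. It combines the Paley--Zygmund inequality with a second moment bound of the kind found in \cite{SS,BS}.

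We take from \cite{SBF} the use of quadratic rate conservation and of the Loynes scheme \cite{Loynes}. The reflected systems below adapt the $K$-shifted system of that paper. Harmonic functions are known to index the extremal invariant measures of the symmetric exclusion process \cite[Chapter VIII]{Liggett}. That proof rests on duality, for which we know no counterpart here. Two of our estimates are modeled on ideas from partial differential equations. Proposition \ref{prop:apriori} is a one-sided bound on a time derivative, in the spirit of Li and Yau \cite{LY}. The iteration in Lemma \ref{lem:comparison} is the hole-filling device of Widman \cite{Widman}.

\section{Problem Setup}\label{sec:setup}

\subsection{Framework and Monotonicity}

The driving data at site $i$ are a Poisson process of arrivals of rate $\lambda$ on $\mathbb{R}$, and a unit rate Poisson process of potential departures with uniform marks in $[0,1]$. All of these are independent. A potential departure removes a customer if its mark is smaller than the current value of $R_i$. Let $\Phi_{s,t}(x)$ be the state at time $t$ of the network started from $x$ at time $s$. We use the following properties of the construction in \cite[Section 3 and Appendices A, B]{SBF}.
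\begin{itemize}
\item[(P1)] $\Phi_{s,t}$ depends only on the data in $(s,t]$, and $\Phi_{s,u}=\Phi_{t,u}\circ\Phi_{s,t}$ for $s\le t\le u$.
\item[(P2)] Almost surely, each coordinate of $\Phi_{s,t}(x)$ depends on finitely many coordinates of $x$. Hence $\Phi_{s,t}$ is continuous in the product topology.
\item[(P3)] $\Phi_{s,t}$ preserves the coordinate-wise order, and deleting arrivals can only decrease it.
\item[(P4)] $|\Phi_{s,t}(x)_i-x_i|$ is at most the number of driving points at site $i$ in $(s,t]$.
\end{itemize}
On local functions, that is, functions of finitely many coordinates, the generator is
\begin{equation}\label{eq:generator}
\cL F(x)=\sum_j\Big(\lambda\big[F(x+e_j)-F(x)\big]+R_j(x)\big[F(x-e_j)-F(x)\big]\Big),
\end{equation}
where $e_j$ is the configuration with a single customer, at $j$. Let $\Gamma F$ be the same sum with each bracket replaced by its absolute value. A law $\nu$ is \emph{stationary} if $\Phi_{0,t}(x)\sim\nu$ for all $t\ge0$ whenever $x\sim\nu$ is independent of the data.

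From now until Section \ref{sec:instability} we assume $\rho<1$. Then $\lambda<1$ and $|b_i|\le1$, and
\begin{equation}\label{eq:drift}
\lambda I_i=(Qx)_i,\qquad I_ib_i=(Qx-x)_i .
\end{equation}

\subsection{Reflected Systems}

In the system with \emph{floor} $y\in\cX$, a potential departure from queue $i$ is ignored if that queue has exactly $y_i$ customers. In the system with \emph{ceiling} $y$, an arrival is ignored in that situation. We denote these flows by $\Phi^+$ and $\Phi^-$. The construction of \cite{SBF} applies to them unchanged, since their update rules have the same range. They satisfy (P1)--(P4), and $\Phi^-\le\Phi\le\Phi^+$. Indeed, the order between two configurations $x\le x'$ can only break at a site with $x_i=x_i'$. At such a site $R_i(x)\ge R_i(x')$, and the reflection rule is the same for both configurations.

\subsection{Negligible Functions}

Sums and multiples of negligible functions are negligible. Constants are negligible because $Q1=\rho$, so $\lfloor h\rfloor\in\cX_h$. If $g$ is negligible then $Q^ng\to0$ pointwise. Therefore
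\begin{equation}\label{eq:H}
H(x):=\lim_{n\to\infty}Q^nx=h\qquad\text{for all }x\in\cX_h,
\end{equation}
and the sets $\cX_h$ are disjoint. Put
\[
G_\gamma g:=\sum_{n\ge0}\gamma^{-n}Q^n|g| .
\]
If $G_\gamma g$ is finite everywhere, it is a $\gamma$-barrier dominating $|g|$. Conversely, if a $\gamma_0$-barrier dominates $|g|$, then $G_\gamma g$ is finite for $\gamma>\gamma_0$. In particular, the sets $\cX_h$ and their union are Borel.

For $h\in\cH$ we write $\sigma:=\sqrt{1+h}$. By the Cauchy--Schwarz inequality, $Q\sigma\le\sqrt{\rho\,Q(1+h)}\le\sqrt\rho\,\sigma$. Thus $\sigma$ is a $\sqrt\rho$-barrier.

\section{Rate Conservation Arguments}\label{sec:rcl}

We first record the balance equations in a form that does not need translation invariance.

\begin{lemma}\label{lem:rcl}
Let $\nu$ be stationary.
\begin{enumerate}
\item If $F\ge0$ is local and $\nu[\Gamma F]<\infty$, then $\nu[\cL F]=0$.
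\item For every $\varphi:\mathbb{N}\to[0,\infty)$, we have $\nu[R_i\varphi(x_i)]=\lambda\,\nu[\varphi(x_i+1)]$. In particular, $\nu[b_i]=0$.
\item Suppose that all $m_i:=\nu[x_i]$ are finite, and put $J_{ij}:=a_{i-j}\,\nu[b_ix_j]$. Then
\begin{equation}\label{eq:flux}
J_{ii}=-\lambda,\qquad J_{ij}=-J_{ji}\quad(i\ne j),\qquad \sum_{l\in\Zd}J_{il}=(Qm-m)_i .
\end{equation}
\end{enumerate}
If instead $\nu$ has finite means and is stationary for the network with all arrivals outside $B_n$ deleted, then \eqref{eq:flux} holds for $i,j\in B_n$.
\end{lemma}

\begin{proof}
For bounded $F$, Part 1 is Dynkin's formula. In general, apply it to $F\wedge N$, note that $|\cL(F\wedge N)|\le\Gamma F$, and let $N\to\infty$.

Taking $F=\mathbf{1}_{x_i\ge k}$ with $k\ge1$ gives $\nu[R_i\mathbf{1}_{x_i=k}]=\lambda\,\nu(x_i=k-1)$. Multiplying by $\varphi(k)$ and summing gives Part 2.

The first identity in \eqref{eq:flux} is Part 2 with $\varphi(k)=k$. The second is Part 1 with $F=x_ix_j$, for which $\cL F=b_ix_j+b_jx_i$. The third is \eqref{eq:drift}. Finally, deleting the arrivals outside $B_n$ does not change the generator on functions of $\{x_i\}_{i\in B_n}$.
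\end{proof}

\begin{lemma}\label{lem:comparison}
Let $x\le y$ be random configurations with finite means, whose laws both satisfy \eqref{eq:flux} for $i,j\in B_n$. Then $u_i:=\E[y_i-x_i]$ satisfies
\[
u_0\le\vartheta^{\lfloor n/(3L)\rfloor}\sum_{i\in B_n}u_i,\qquad\text{where }\ \vartheta:=\frac{2A+\rho}{2A+1}<1 .
\]
\end{lemma}

\begin{proof}
Put $\delta:=y-x$, and let $D$ be the difference of the two matrices $J$, so that
\[
D_{ij}=a_{i-j}\,\E\big[b_i(y)\delta_j-x_j\big(R_i(y)-R_i(x)\big)\big].
\]
By \eqref{eq:flux}, $D$ is antisymmetric on $B_n\times B_n$, and $\sum_jD_{ij}=(Qu-u)_i$ for $i\in B_n$. We have
\[
I_i(y)\big(R_i(y)-R_i(x)\big)=\delta_i-R_i(x)I_i(\delta),
\]
and the right side is a difference of two numbers in $[0,I_i(\delta)]$. Since $I_i(x)\le I_i(y)$, it follows that $\sum_j|D_{ij}|\le2I_i(u)$.

Let $U_k:=\sum_{i\in B_k}u_i$ and let $2L\le k\le n$. When we sum over $i\in B_k$, the terms $D_{ij}$ with $j\in B_k$ cancel. Hence
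\[
U_{k-2L}-\rho\,U_{k+L}\le\sum_{i\in B_k}(u-Qu)_i\le2\sum_{i\in B_k\setminus B_{k-L}}I_i(u)\le2A\,(U_{k+L}-U_{k-2L}).
\]
This says that $U_{k-2L}\le\vartheta\,U_{k+L}$. Iterating from $k=2L$ in steps of $3L$ proves the lemma.
\end{proof}

\section{Fluctuations Around a Harmonic Profile}\label{sec:lyapunov}

Fix $h\in\cH$ and write $\xi:=x-h$. By \eqref{eq:drift},
\begin{equation}\label{eq:xi}
\lambda I_i=h_i+(Q\xi)_i,\qquad I_ib_i=(Q\xi)_i-\xi_i .
\end{equation}
Eliminating $I_i$ gives $h_ib_i=R_i(Q\xi)_i-\lambda\xi_i$, and so
\begin{equation}\label{eq:bbound}
h_i|b_i|\le|\xi_i|+(Q|\xi|)_i .
\end{equation}

\subsection{A Lyapunov Function}

Let $f\ge\sigma$ be a $\gamma$-barrier. Define
\[
\varepsilon:=\frac{\lambda(1-\sqrt\gamma)}{24},\qquad V(z):=\cosh\big(\varepsilon(|z|-2)^+\big),\qquad V_i(x):=V(\xi_i/f_i).
\]
Also put $\tau_i:=h_i+f_i$ and $r_{ij}:=\lambda a_{i-j}f_j/(Qf)_i$. Then $\tau_i\le2f_i^2$ and $\sum_jr_{ij}=1$.

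\begin{lemma}\label{lem:lyapunov}
There is a constant $C_\gamma\ge1$, depending only on $\lambda$ and $\gamma$, such that for all $i$ and $x$,
\[
\frac{\tau_i}{6\varepsilon^2}\,\cL V_i\le-V_i+\frac12\sum_jr_{ij}V_j+C_\gamma .
\]
The same holds for the system with a floor or ceiling $y$ that satisfies $|y-h|\le f$.
\end{lemma}

\begin{proof}
The function $V$ is even and convex, with a locally Lipschitz derivative. It satisfies $|V'|\le\varepsilon V$, and $V''\le\varepsilon^2V$ almost everywhere. The jumps of $\xi_i/f_i$ have size $1/f_i\le1$ and total rate at most $2$. Taylor's formula and the bound $2e^\varepsilon\le6$ give
\begin{equation}\label{eq:taylor}
\tau_i\,\cL V_i\le\frac{\tau_i}{f_i}\,V'(\xi_i/f_i)\,b_i+6\varepsilon^2V_i .
\end{equation}
Let $z:=|\xi_i|/f_i$ and $\bar z:=\sum_jr_{ij}|\xi_j|/f_j$. Then $(Q|\xi|)_i\le\gamma f_i\bar z$.

Suppose first that $z\ge\sqrt\gamma\,\bar z+2+1/\varepsilon$. Then $(Q|\xi|)_i\le\sqrt\gamma\,|\xi_i|$ and $|\xi_i|\ge f_i$. By \eqref{eq:xi}, $b_i$ and $\xi_i$ have opposite signs, and
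\[
|b_i|\ge\frac{\lambda(1-\sqrt\gamma)|\xi_i|}{h_i+|\xi_i|}\ge\frac{24\varepsilon f_i}{\tau_i}.
\]
Moreover, $V'(z)\ge\varepsilon\tanh(1)V(z)\ge\varepsilon V(z)/2$. So \eqref{eq:taylor} gives $\tau_i\cL V_i\le-6\varepsilon^2V_i$, which suffices.

In the remaining case, $V_i\le e^{1+\varepsilon\sqrt\gamma\bar z}$. By \eqref{eq:bbound} and $|b_i|\le1$, we have $\tau_i|b_i|\le f_i(1+z+\bar z)$. So \eqref{eq:taylor} gives
\[
\frac{\tau_i}{6\varepsilon^2}\cL V_i+V_i\le\Big(\frac{3+1/\varepsilon+2\bar z}{6\varepsilon}+2\Big)e^{1+\varepsilon\sqrt\gamma\bar z}\le\frac12V(\bar z)+C_\gamma .
\]
The last step holds for a suitable $C_\gamma$, because $V(\bar z)\ge\frac12e^{\varepsilon(\bar z-2)}$ and $\gamma<1$. Jensen's inequality gives $V(\bar z)\le\sum_jr_{ij}V_j$, which proves the first claim.

A floor or ceiling $y$ only suppresses jumps of $x_i$ from $y_i$ to $y_i\pm1$. Both endpoints satisfy $|\xi_i|\le2f_i$, where $V_i=1$. Thus $\cL V_i$ is unchanged.
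\end{proof}

\begin{proposition}\label{prop:bounds}
Let $x(t)$, $t\ge0$, follow any of the dynamics in Lemma \ref{lem:lyapunov}, with $x(0)$ independent of the future data. Put $\phi_i(t):=\E[V_i(x(t))]$ and suppose that $M_0:=\sup_i\phi_i(0)<\infty$. Then
\[
\sup_{i,t}\phi_i(t)\le\max(M_0,2C_\gamma),\qquad\sup_i\,\limsup_{t\to\infty}\phi_i(t)\le2C_\gamma .
\]
\end{proposition}

\begin{proof}
Each jump changes $V_i$ by a factor of at most $e^\varepsilon$. By (P4), $M_T:=\sup_i\sup_{t\le T}\phi_i(t)$ is finite for each $T$, and Dynkin's formula applies to $V_i$. Hence $\phi_i$ is absolutely continuous and, almost everywhere,
\[
\frac{\tau_i}{6\varepsilon^2}\,\phi_i'\le-\phi_i+\frac12\sum_jr_{ij}\phi_j+C_\gamma .
\]
It follows that $\phi_i(t)\le\max(M_0,\frac12M_T+C_\gamma)$ for $t\le T$. Taking the supremum gives $M_T\le\max(M_0,2C_\gamma)$.

The numbers $\ell_i:=\limsup_{t}\phi_i(t)$ are therefore bounded. The same differential inequality gives $\ell_i\le\frac12\sum_jr_{ij}\ell_j+C_\gamma$, so $\sup_i\ell_i\le2C_\gamma$.
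\end{proof}

\subsection{Consequences in Steady State}

\begin{proposition}\label{prop:steady}
Let $\nu$ be stationary, and suppose that $i\mapsto\nu[|\xi_i|]$ is negligible. Then $\nu(\cX_h)=1$, and $\nu$ satisfies Parts 2 and 3 of Theorem \ref{thm:construction} in place of $\pi_h$.
\end{proposition}

\begin{proof}
Let a $\gamma_0$-barrier dominate $\nu[|\xi|]$. We may assume $\gamma_0\ge\sqrt\rho$. Put $\gamma:=(1+\gamma_0)/2$. Every coordinate of $G_\gamma(x-h)$ has finite mean, so this function is finite for $\nu$-a.e.\ $x$. In particular, $\nu(\cX_h)=1$.

Fix such an $x$ and a site $i$. Let $f:=\sigma+\eta\,G_\gamma(x-h)$, where $\eta>0$ is so small that $f_i\le2\sigma_i$. This is a $\gamma$-barrier, and $\sup_jV_j(x)\le V(1/\eta)$. Proposition \ref{prop:bounds}, applied to the network started from $x$, gives
\[
\limsup_{t\to\infty}\E\Big[V\Big(\frac{\Phi_{0,t}(x)_i-h_i}{2\sigma_i}\Big)\Big]\le2C_\gamma .
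\]
The bound does not depend on $x$. Replace $V$ by $V\wedge N$, integrate over $x$, and use stationarity and the reverse Fatou lemma. Letting $N\to\infty$, we obtain $\nu[V(\xi_i/(2\sigma_i))]\le2C_\gamma$ for all $i$. Hence $\nu[|\xi|]$ is dominated by a multiple of $\sigma$. We can thus repeat the argument with $\gamma_0=\sqrt\rho$, which proves Part 2 with constants independent of $\nu$ and $h$.

Part 2 gives $\|\xi_j\|_2\le C\sigma_j$ in $L^2(\nu)$. By \eqref{eq:bbound}, $\sigma_i^2|b_i|\le1+|\xi_i|+(Q|\xi|)_i$. Since $Q\sigma\le\sigma$, this yields $\|b_i\|_2\le C/\sigma_i$. As $\nu[b_i]=0$, we have $J_{ij}=a_{i-j}\nu[b_i\xi_j]$, and therefore
\begin{equation}\label{eq:Jbound}
\sum_j|J_{ij}|\le C\,(Q\sigma)_i/\sigma_i\le C .
\end{equation}
Let $\mu_i:=\nu[\xi_i]$. By \eqref{eq:flux} and $Qh=h$, we have $(\mu-Q\mu)_i=-\sum_jJ_{ij}$. Since $Q^n\mu\to0$, we get $\mu=\sum_{n\ge0}Q^n(\mu-Q\mu)$, and so $|\mu|\le C/(1-\rho)$.

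Now sum the identity for $\mu-Q\mu$ over $B_n$. As $\mu$ is bounded, the left side is $(1-\rho)\sum_{i\in B_n}\mu_i+O(n^{d-1})$. By \eqref{eq:flux} and \eqref{eq:Jbound}, the right side is $\lambda|B_n|+O(n^{d-1})$. This proves Part 3.
\end{proof}

\section{Coupling From the Past - Proofs of Theorem \ref{thm:construction} and Corollary \ref{cor:growth}}\label{sec:cftp}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Let $x\in\cX_h$, and put $y^+:=x\vee\lfloor h\rfloor$ and $y^-:=x\wedge\lfloor h\rfloor$. Choose $\gamma<1$ and a $\gamma$-barrier $f\ge\sigma$ with $|y^\pm-h|\le f$. Let $\Phi^+$ have floor $y^+$ and let $\Phi^-$ have ceiling $y^-$.

Started from $y^+$, the flow $\Phi^+$ stays above $y^+$. By (P1) and (P3), $\Phi^+_{-T,s}(y^+)$ is therefore non-decreasing in $T$. Similarly, $\Phi^-_{-T,s}(y^-)$ is non-increasing in $T$. Call the limits $Y^\pm(s)$. Since $V_i(y^\pm)=1$, Proposition \ref{prop:bounds} and Fatou's lemma give $\E[V_i(Y^\pm(s))]\le2C_\gamma$. In particular, the limits are finite. By (P2), $Y^\pm(t)=\Phi^\pm_{s,t}(Y^\pm(s))$ for $s\le t$, and hence
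\begin{equation}\label{eq:supersub}
\Phi_{s,t}(Y^+(s))\le Y^+(t),\qquad\Phi_{s,t}(Y^-(s))\ge Y^-(t).
\end{equation}

Next we remove the reflection at time $-T$, and set $W^\pm_T(s):=\Phi_{-T,s}(Y^\pm(-T))$. By \eqref{eq:supersub}, $W_T^+(s)$ is non-increasing and $W_T^-(s)$ is non-decreasing in $T$. Since $Y^-\le y^-\le y^+\le Y^+$,
\begin{equation}\label{eq:squeeze}
W_T^-(s)\le\Phi_{-T,s}(x')\le W_T^+(s)\qquad\text{for }x'\in\{x,\lfloor h\rfloor\}.
\end{equation}
Let $W^\pm(s)$ be the limits as $T\to\infty$. They are functions of the data up to time $s$, and their laws do not depend on $s$. By (P2), $W^\pm(t)=\Phi_{s,t}(W^\pm(s))$. Their laws $\nu^\pm$ are thus stationary.

The state $Y^\pm(-T)$ is independent of the data after time $-T$. So Proposition \ref{prop:bounds} and Fatou's lemma give $\nu^\pm[V_i]\le2C_\gamma$. Hence $\nu^\pm[|\xi|]$ is at most a multiple of $f$, and Proposition \ref{prop:steady} applies to $\nu^\pm$. In particular, $u_i:=\E[W_i^+(0)-W_i^-(0)]$ is bounded in $i$. Lemma \ref{lem:comparison}, centered at any site and with $n\to\infty$, now gives $u\equiv0$.

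Thus $W^+(0)=W^-(0)$ a.s. By \eqref{eq:squeeze}, $\Phi_{-T,0}(x)$ and $\Phi_{-T,0}(\lfloor h\rfloor)$ both converge to this configuration, which therefore does not depend on $x$. Let $\pi_h$ be its law. The remaining assertions follow from Proposition \ref{prop:steady}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
If $\beta<\beta_*$, then $f_i:=\sum_{k\le d}\cosh(\beta i_k)$ is a barrier and $f_i\ge\frac12e^{\beta|i|}$. So $x\in\cX_0$. On the other hand, $h_i:=e^{\beta_*i_k}$ is harmonic for some $k$. The network started from $\lfloor h\rfloor$ converges in law to $\pi_h\ne\pi_0$.
\end{proof}

\section{All Stationary Solutions - Proofs of Theorem \ref{thm:classification} and Part 2 of Theorem \ref{thm:main}}\label{sec:classification}

\subsection{A Universal Bound on the Drift}

The following estimate is the key step. It assumes nothing about $\nu$ beyond stationarity.

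\begin{proposition}\label{prop:apriori}
There is an integer $p\ge3$, depending only on $\lambda$ and $\{a_j\}$, such that every stationary $\nu$ satisfies
\[
\sup_i\nu\big[(b_i^+)^pI_i\big]\le C,\qquad\sup_i\nu\big[|b_i|\,I_i^{1/p}\big]\le C .
\]
\end{proposition}

\begin{proof}
Let $q_j:=(\lambda a_j)^{1-1/p}$ and $\kappa:=\sum_jq_j$. As $p\to\infty$, we have $\kappa\to\rho<1$. Fix $p\ge3$ with $p(1-\kappa)\ge3$. For $\eta>0$, define
\[
w(t):=\frac{t}{1+\eta t},\qquad \psi(t):=t\,w(t).
\]
The function $w$ is increasing and concave on $[0,\infty)$, with $w(0)=0$ and $w\le1/\eta$. Moreover, $\psi\le t^2$, $0\le\psi'\le2w\le2t$ and $0\le\psi''\le2$.

On the cone $\{0\le s\le t\}$, let $F(s,t):=((\lambda-s/t)^+)^p\,\psi(t)$, with $F(0,0):=0$. The first and second derivatives of $s/t$ on the cone are $O(t^{-1})$ and $O(t^{-2})$. So the gradient of $F$ tends to zero at the origin, and the Hessian of $F$ is bounded elsewhere on the cone, \emph{uniformly in $\eta$}. Write $w_i:=w(I_i)$. At the point $(x_i,I_i)$, we have
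\[
\partial_sF=-p(b_i^+)^{p-1}w_i,\qquad\partial_tF=p(b_i^+)^{p-1}w_iR_i+(b_i^+)^p\psi'(I_i).
\]
For fixed $\eta$, the same formulas show that the gradient is bounded on the cone. Thus $F_i(x):=F(x_i,I_i(x))$ has $\Gamma F_i$ bounded, and Lemma \ref{lem:rcl} gives $\nu[\cL F_i]=0$.

A jump of queue $j$ moves $(x_i,I_i)$ by $\pm(\mathbf{1}_{j=i},a_{i-j})$ within the cone, which is convex. By Taylor's formula,
\[
\cL F_i\le b_i\,\partial_sF+\Big(\sum_ja_{i-j}b_j\Big)\partial_tF+C,
\]
with $C$ independent of $\eta$. Put $v_i:=b_i^+w_i^{1/p}$. Since $\sum_ja_{i-j}b_j\le\rho<1$ and $0\le\psi'\le2w$, we obtain
\begin{equation}\label{eq:LF}
\cL F_i\le-(p-2)v_i^p+p\,v_i^{p-1}\sum_ja_{i-j}R_i\,w_i^{1/p}\,b_j^++C .
\end{equation}

Suppose that $v_i>0$, so that $R_i<\lambda$. Then $\omega:=a_{i-j}R_i\le\lambda a_{i-j}<1$. By symmetry of the interference sequence, $I_j\ge a_{i-j}x_i=\omega I_i$. Concavity of $w$ gives $w_j\ge\omega w_i$, and so
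\[
a_{i-j}R_i\,w_i^{1/p}=\omega^{1-1/p}(\omega w_i)^{1/p}\le q_{i-j}\,w_j^{1/p}.
\]
Hence \eqref{eq:LF} implies, for every configuration,
\[
\cL F_i\le-(p-2)v_i^p+p\,v_i^{p-1}\sum_jq_{i-j}v_j+C .
\]
The number $M:=\sup_i\nu[v_i^p]$ is at most $1/\eta$, and in particular finite. Integrating and using H\"older's inequality, we get $(p-2)M\le p\kappa M+C$. By the choice of $p$, this gives $M\le C$. The first bound follows by monotone convergence as $\eta\downarrow0$.

By Jensen's inequality, $\nu[b_i^+I_i^{1/p}]\le C$. For the negative part, apply Part 2 of Lemma \ref{lem:rcl} to $\varphi(k):=(k\wedge N)^{1/p}$, whose increments are at most $1$. This gives $\nu[b_i\varphi(x_i)]\ge-\lambda$. Since $x_i\le I_i$,
\[
\nu[b_i^-\varphi(x_i)]\le\nu[b_i^+I_i^{1/p}]+\lambda\le C .
\]
Let $N\to\infty$, and note that $I_i<x_i/\lambda$ whenever $b_i<0$. This proves the second bound.
\end{proof}

\subsection{Extracting the Harmonic Profile}

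\begin{proposition}\label{prop:support}
Every stationary $\nu$ is concentrated on $\bigcup_{h\in\cH}\cX_h$.
\end{proposition}

\begin{proof}
Write $\alpha:=1/p$ and $\langle i\rangle:=1+|i|$. By Proposition \ref{prop:apriori}, $\sum_i\langle i\rangle^{-d-1}|b_i|I_i^\alpha$ is finite for $\nu$-a.e.\ $x$. Fix such an $x$. Below, $K_1,K_2,K_3\ge1$ are finite constants that may depend on $x$. By \eqref{eq:drift},
\[
|(Qx-x)_i|\le K_1\langle i\rangle^{d+1}(Qx)_i^{1-\alpha}\qquad\text{for all }i .
\]
The kernel $Q^n$ has mass $\rho^n$ and range $nL$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
Q^n(g^{1-\alpha})\le\rho^{n\alpha}(Q^ng)^{1-\alpha}\qquad\text{for }g\ge0 .
\end{equation}
Fix $i$ and let $s_n:=(Q^nx)_i$. The last two displays give
\[
|s_{n+1}-s_n|\le K_1(\langle i\rangle+nL)^{d+1}\rho^{n\alpha}\,s_{n+1}^{1-\alpha}.
\]
For $s,t\ge0$ not both zero, $|s^\alpha-t^\alpha|\le|s-t|/\max(s,t)^{1-\alpha}$. Therefore
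\[
|s_{n+1}^\alpha-s_n^\alpha|\le K_1(\langle i\rangle+nL)^{d+1}\rho^{n\alpha},
\]
which is summable in $n$. So $h:=\lim_nQ^nx$ exists and is finite, and $|x_i^\alpha-h_i^\alpha|\le K_2\langle i\rangle^{d+1}$ for all $i$. As $Q$ has finite range, $h\in\cH$.

The mean value theorem for $t\mapsto t^p$ now gives
\[
|x_i-h_i|\le K_3\langle i\rangle^{p(d+1)}(1+h_i)^{1-\alpha}.
\]
Using \eqref{eq:holder} and $Q^n(1+h)\le1+h$, we get
\[
(Q^n|x-h|)_i\le K_3(\langle i\rangle+nL)^{p(d+1)}\rho^{n\alpha}(1+h_i)^{1-\alpha}.
\]
Thus $G_\gamma(x-h)$ is finite for $\gamma\in(\rho^\alpha,1)$, and $x\in\cX_h$.
\end{proof}

\subsection{Concluding the Proofs}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $F$ be bounded and local. By Theorem \ref{thm:construction}, $\pi_h[F]=\lim_t\E[F(\Phi_{0,t}(\lfloor h\rfloor))]$, which is measurable in $h$. So mixtures of the $\pi_h$ are well defined, and they are stationary.

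Conversely, let $\nu$ be stationary, and recall the map $H$ from \eqref{eq:H}. By Proposition \ref{prop:support}, Theorem \ref{thm:construction} and bounded convergence,
\[
\nu[F]=\lim_{t\to\infty}\int\E[F(\Phi_{0,t}(x))]\,\nu(dx)=\int\pi_{H(x)}[F]\,\nu(dx).
\]
This is the required representation. Since $H=h$ holds $\pi_h$-a.s., any representing measure $\mathsf{M}$ is the law of $H$ under $\nu$, and so is unique. The map $\mathsf{M}\mapsto\nu$ is thus an affine bijection, under which extreme points correspond to Dirac masses.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{thm:main}]
The law $\pi_0$ is translation invariant, as it is the limit from the empty state. Any translation invariant law has tight one-site marginals. So it suffices to consider a stationary law $\nu=\int\pi_h\,\mathsf{M}(dh)$ with tight one-site marginals.

Let $E_n$ be the set of the $2d$ points of norm $n$ on the coordinate axes. If $h\ne0$, then \eqref{eq:deny} and $0\notin\Theta$ give
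\[
\sum_{i\in E_n}h_i=\int_\Theta\sum_{k\le d}2\cosh(n\theta_k)\,\mathsf{m}(d\theta)\longrightarrow\infty .
\]
By Part 2 of Theorem \ref{thm:construction}, $\pi_h(\max_{i\in E_n}x_i>N)\to1$ for each $N$. Fatou's lemma then yields
\[
\mathsf{M}(h\ne0)\le\liminf_{n\to\infty}\nu\Big(\max_{i\in E_n}x_i>N\Big)\le2d\,\sup_i\nu(x_i>N).
\]
The right side tends to $0$ as $N\to\infty$. Hence $\nu=\pi_0$.
\end{proof}

\section{Decay of Correlations - Proof of Theorem \ref{thm:correlations}}\label{sec:correlations}

\begin{proof}
Let $X:=\lim_T\Phi_{-T,0}(0)$, which has law $\pi_0$. Let $Z^{k,n}$ be the same increasing limit for the network with all arrivals outside $k+B_n$ deleted. Then $Z^{k,n}\le X$, and by (P2) the law of $Z^{k,n}$ is stationary for that network. Moreover, $Z^{k,n}$ depends only on the data at the sites of $k+B_n$. Write $\tilde X_k:=Z^{k,n}_k$. Lemmas \ref{lem:rcl} and \ref{lem:comparison} give
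\[
\Prob[X_k\ne\tilde X_k]\le\E[X_k-\tilde X_k]\le\vartheta^{\lfloor n/(3L)\rfloor}|B_n|\frac{\lambda}{1-\rho}\le Ce^{-cn}.
\]

We may assume that $S$ and $S'$ are disjoint. Let $n$ be the largest integer with $2n<\mathrm{dist}(S,S')$. Then $\tilde X_S$ and $\tilde X_{S'}$ are independent. They agree with $X_S$ and $X_{S'}$ outside an event of probability at most $C(|S|+|S'|)e^{-cn}$. This proves the first claim.

For the second, take $S=\{0\}$ and $S'=\{k\}$. We have $\|X_k-\tilde X_k\|_2\le\|X_k\|_4\,\Prob[X_k\ne\tilde X_k]^{1/4}\le Ce^{-cn}$, and likewise at the origin. Since $\mathrm{Cov}(\tilde X_0,\tilde X_k)=0$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Instability - Proof of Part 1 of Theorem \ref{thm:main}}\label{sec:instability}

\begin{proof}
First let $\rho<1$. Put $m:=\pi_0[x_0]=\lambda/(1-\rho)$ and $m_2:=\pi_0[x_0^2]$, which is finite by Theorem \ref{thm:construction}. We bound $m_2$ by the Cauchy--Schwarz argument of \cite{BS}. Translation invariance gives $\pi_0[x_0I_0]\le Am_2$. With Part 2 of Lemma \ref{lem:rcl}, we get
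\[
m_2^2\le\pi_0[R_0x_0^2]\;\pi_0[x_0I_0]\le\lambda(m_2+2m+1)\,Am_2 .
\]
Hence $m_2\le\rho(2m+1)/(1-\rho)=Am(2m+1)$. By the Paley--Zygmund inequality,
\begin{equation}\label{eq:PZ}
\pi_0(x_0>m/2)\ge\frac{m^2}{4m_2}\ge\frac{m}{4A(2m+1)} .
\end{equation}

Now let $\lambda\ge1/A$, and let $X:=\lim_T\Phi_{-T,0}(0)$, whose coordinates may be infinite. By thinning the arrivals and using (P3), $X$ dominates the minimal regime at every rate $\lambda'<1/A$. As $\lambda'\uparrow1/A$, the mean of that regime tends to infinity. So \eqref{eq:PZ} gives $\Prob[X_0=\infty]\ge1/(8A)$.

The zero-one law \cite[Lemma 3.3]{SBF} states that the coordinates of $X$ are either a.s.\ all finite or a.s.\ all infinite. The system is therefore unstable. By (P3), any stationary distribution on $\cX$ would stochastically dominate $X$, so none exists.
\end{proof}

\begin{remark}\label{rem:infinite}
Suppose that $\{a_j\}$ is summable with infinite support, the other assumptions being unchanged. The network then dominates the one with sequence $a_j\mathbf{1}_{|j|\le K}$ \cite[Section 4.1]{SBF}. At arrival rate $1/A$, the truncated networks have loads that are less than $1$ and tend to $1$. Applying \eqref{eq:PZ} to them and letting $K\to\infty$ again gives $\Prob[X_0=\infty]\ge1/(8A)$ for $\rho\ge1$. Stability for $\rho<1$ is \cite[Proposition 4.3]{SBF}. So in this case too, a stationary distribution exists if and only if $\rho<1$.
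\end{remark}

\section{Discussion and Conclusion}

The network has two phases. For $\rho\ge1$ it has no steady state. For $\rho<1$ it has one extremal steady state for each non-negative harmonic function. In a non-minimal one, exponentially long queues far away hold down the service rates of their neighbors, and this effect propagates all the way to the origin. The function $H(x)=\lim_nQ^nx$ measures this influence from infinity, and it is all that a stationary network remembers of its remote past. Non-uniqueness thus requires exponential growth in space, which is why it cannot be seen among translation invariant regimes.

\end{document}
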